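\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{req}{Remark}
\newtheorem{question}{Question}

\def\R{\mathbb{R}}
\let\O=\Omega
\let\e=\varepsilon
\def\rr{\mathrm{r}}
\def\ff{\mathrm{f}}
\def\ccr{c_{\mathrm{cr}}}
\def\lR{\lambda_{\mathrm{Rob}}}
\def\cR{c_{\mathrm{Rob}}}
\def\HR{\mathcal{H}_R}

\title{\bf The critical speed of a moving ecological niche\\ in the presence of a road}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the road-field system of Berestycki, Ducasse and Rossi, in which a population lives in a niche that moves at speed $c$ along a line. The diffusivity is $D$ on the line and $d$ elsewhere. These authors obtained persistence below one speed and extinction above another, and conjectured that the two speeds coincide. We prove this conjecture: the generalized principal eigenvalue increases with $c^2$, at a rate between $1/(4D)$ and $1/(4d)$, and both bounds are optimal. The threshold remains sharp for unbounded niches, including at the critical speed itself. We then find the largest factor by which a road can multiply the critical speed. It is $1$ if $D\le2d$ and $D/(2\sqrt{d(D-d)})$ otherwise. Finally, we study the limit $D\to+\infty$ and correct a second conjecture of the same authors.
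\end{abstract}

\section{Setting of the problem and main results}

\subsection{Introduction}

When the climate changes, the region where a species can reproduce is displaced, and the species survives only if it follows. In the models of Potapov and Lewis \cite{PL} and of Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}, the outcome is decided by one number: the population persists exactly when the niche moves more slowly than a critical speed.

Many species also disperse along roads or rivers. Berestycki, Ducasse and Rossi \cite{BDR2} added such a line to the model and found that it acts in two opposite ways. It drains individuals out of the niche, but it can also help them to follow it. Their analysis leaves a range of speeds in which the outcome is undecided, and in which a faster shift might conceivably save a population that a slower one destroys. It also relies on the niche being bounded. This leads to the following questions.

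\begin{question}\label{q1}
Does a single critical speed separate persistence from extinction, whatever the niche?
\end{question}

\begin{question}\label{q2}
By how much can a road raise this speed?
\end{question}

\subsection{The model}

The field is $\O:=\R\times(0,+\infty)$ and the road is its boundary. In the frame of the niche, the densities $u(t,x)$ on the road and $v(t,x,y)$ in the field solve
\begin{equation}\label{mf}
\begin{cases}
\partial_tu-D\partial_{xx}u-c\partial_xu=\nu v|_{y=0}-\mu u, & t>0,\ x\in\R,\\
\partial_tv-d\Delta v-c\partial_xv=f(x,y,v), & t>0,\ (x,y)\in\O,\\
-d\partial_yv|_{y=0}=\mu u-\nu v|_{y=0}, & t>0,\ x\in\R,
\end{cases}
\end{equation}
where $D,d,\mu,\nu>0$ and $c\in\R$. Initial data are always continuous, non-negative and compactly supported.

We assume that $f$ is Lipschitz-continuous on $\overline\O\times[0,M]$ for every $M$, that it vanishes at $v=0$, and that it is $C^1$ in $v$ near $0$, uniformly in $(x,y)$. The bounded function $m:=f_v(\cdot,\cdot,0)$ is taken to be locally Lipschitz-continuous, as in the spectral theory of \cite{BDR1} on which \cite{BDR2} rests (see also Remark~\ref{rem:reg}). We further assume that, for some $S>0$,
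\begin{equation}\label{KPP}
f(x,y,v)<0\ \text{ for }v\ge S,\qquad v\mapsto\frac{f(x,y,v)}v\ \text{ is strictly decreasing}.
\end{equation}
The niche is called \emph{bounded} if
\begin{equation}\label{BFZ}
K:=-\limsup_{|(x,y)|\to+\infty}m(x,y)>0 .
\end{equation}
This last hypothesis is used only where it is mentioned.

We write $\lambda_1(c)$ for the generalized principal eigenvalue of the linearization of \eqref{mf} at $(0,0)$. Its definition is recalled in Section~\ref{sec:def}. Two scalar eigenvalues will serve for comparison. Let $\lR$ be the supremum of the $\lambda$ for which some positive $\Phi\in W^{2,p}_{loc}(\overline\O)$, $p>2$, satisfies
\begin{equation}\label{Robin}
-d\Delta\Phi-m\Phi\ge\lambda\Phi\ \text{ in }\O,\qquad -d\partial_y\Phi+\nu\Phi\ge0\ \text{ on }\{y=0\}.
\end{equation}
Let $\lambda_N$ be defined in the same way with $\nu$ replaced by $0$. The first corresponds to a road from which nobody returns, the second to the absence of a road. Multiplying $\Phi$ by $e^{-cx/(2d)}$ shows that a drift $c$ adds $c^2/(4d)$ to both. The associated critical speeds are therefore
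$$
\cR:=2\sqrt{d[-\lR]^+},\qquad c_N:=2\sqrt{d[-\lambda_N]^+}.
$$

\subsection{Related models and previous results}

Without a road, $c_N$ is the threshold for persistence in a bounded niche \cite{BR}. The road-field system was introduced by Berestycki, Roquejoffre and Rossi \cite{BRR1} in a homogeneous field, where the road accelerates invasions if and only if $D>2d$. Fields that are periodic along the road are studied by Affili \cite{A}. For system \eqref{mf}, the following is known. The numbering of \cite{BDR2} is that of its arXiv version.

\begin{prop}[{\cite[Theorems 1.4, 1.7, 5.2 and Proposition 4.2]{BDR2}}]\label{known}\leavevmode
\begin{enumerate}[(i)]
\item Assume \eqref{BFZ}. If $\lambda_1(c)<0$, there is a unique bounded positive stationary solution, and non-zero solutions converge to it locally uniformly. If $\lambda_1(c)\ge0$, solutions tend to zero uniformly.
\item Assume \eqref{BFZ}, and set $c_\star:=\min\{c\ge0:\lambda_1(c)\ge0\}$ and $c^\star:=\sup\{c\ge0:\lambda_1(c)<0\}$, with $\sup\emptyset=0$. Then $c_\star\le c^\star\le2\sqrt{\max\{d,D\}[\sup m]^+}$, and $c_\star=c^\star$ if $d=D$.
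\item Without \eqref{BFZ}, non-zero solutions stay locally away from zero for large times if $\lambda_1(c)<0$, and they tend to zero locally uniformly if $\lambda_1(c)>0$.
\end{enumerate}
\end{prop}

It is conjectured in \cite[Section 4.1]{BDR2} that $c_\star=c^\star$ for all $d$ and $D$. The difficulty is that, when $d\ne D$, no exponential weight removes the drift from both equations. A second conjecture \cite[Section 3.2.2]{BDR2} is that $\lambda_1(0)\to\min\{\lR,\mu\}$ as $D\to+\infty$. For unbounded niches, the case $\lambda_1=0$ and the convergence to a stationary state are left open in \cite[Section 5]{BDR2}. We know of no later answer to these questions.

Several ideas used below come from other problems. Liu and Lou \cite{LL} proved that the principal eigenvalue of a scalar operator in a bounded domain is monotone in the amplitude of an incompressible flow. Their key device is the logarithm of the ratio of the direct and adjoint eigenfunctions. It was also used by Liu \cite{Liu} for time-periodic systems with symmetric coupling, and we borrow it. We combine it with a second identity, which yields explicit bounds that survive in the unbounded domain. The test function $\eta^2/w$ of Section~\ref{sec:opt} is used as in \cite{BHN}.

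For a single equation with a quadratic nonlinearity, the local extinction criterion, critical case included, goes back to Pinsky \cite{P} and to Engl\"ander and Kyprianou \cite{EK}. See Rossi and Tough \cite{RT} for uniqueness and convergence in general scalar problems. Lastly, the constant $D/(2\sqrt{d(D-d)})$ was found by Rossi, Tellini and Valdinoci \cite{RTV}. It is the best gain in invasion speed for a homogeneous cylinder whose radius varies.

\subsection{Main results}

We begin by showing that the sign of $\lambda_1$ determines the long-time behavior for any niche.

\begin{theorem}\label{th:dich}\leavevmode
\begin{enumerate}[(i)]
\item If $\lambda_1(c)<0$, then \eqref{mf} has a minimal bounded positive stationary solution. Every non-zero solution converges to it locally uniformly as $t\to+\infty$.
\item If $\lambda_1(c)\ge0$, every solution tends to zero locally uniformly as $t\to+\infty$.
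\end{enumerate}
\end{theorem}

We refer to these two cases as \emph{persistence} and \emph{extinction}. Without \eqref{BFZ}, extinction need not be uniform. For $f=v(1-v)$ and large $c$, the population invades the field \cite{BRR1} but is left behind by the moving frame.

The next theorem is our central result. It answers Question~\ref{q1}.

\begin{theorem}\label{th:crit}
The function $\lambda_1$ is even and, for $0\le c_1\le c_2$,
\begin{equation}\label{main}
\frac{c_2^2-c_1^2}{4\max\{d,D\}}\ \le\ \lambda_1(c_2)-\lambda_1(c_1)\ \le\ \frac{c_2^2-c_1^2}{4\min\{d,D\}} .
\end{equation}
Consequently, there is $\ccr\ge0$ such that persistence occurs if $|c|<\ccr$ and extinction occurs if $|c|\ge\ccr$. It satisfies
\begin{equation}\label{cbounds}
2\sqrt{\min\{d,D\}[-\lambda_1(0)]^+}\ \le\ \ccr\ \le\ 2\sqrt{\max\{d,D\}[-\lambda_1(0)]^+}.
\end{equation}
In particular, $c_\star=c^\star=\ccr$ under \eqref{BFZ}. For any given $D,d,\mu,\nu$, the constants in \eqref{main} and \eqref{cbounds} are optimal, even among bounded niches.
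\end{theorem}

A faster climate change is thus always worse for the population. Since $\lambda_1(0)\ge-[\sup m]^+$, the upper bound in \eqref{cbounds} also refines the one in Proposition~\ref{known}$(ii)$.

We turn to Question~\ref{q2}. Set
$$
\Gamma:=1\quad\text{if }D\le2d,\qquad\qquad\Gamma:=\frac{D}{2\sqrt{d(D-d)}}>1\quad\text{if }D>2d.
$$

\begin{theorem}\label{th:gain}
For every niche, $\cR\le\ccr\le\Gamma c_N$. The second inequality is strict if \eqref{BFZ} holds and $c_N>0$. For any given $D,d,\mu,\nu$, the supremum of $\ccr/c_N$ over bounded niches with $c_N>0$ equals $\Gamma$.
\end{theorem}

Hence there is a niche for which the road helps if and only if $D>2d$. The ``if'' part is \cite[Corollary 1.9]{BDR2}, while the absence of any benefit was known for $c=0$ \cite[Theorem 1.5]{BDR2}.

The factor $\Gamma$ grows like $\sqrt D$, but no fixed bounded niche benefits from this growth. Under \eqref{BFZ}, let $\lambda_\infty$ be the unique solution in $(0,K)$ of
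$$
\lambda_\infty=\mu\,\frac{\sqrt{d(K-\lambda_\infty)}}{\nu+\sqrt{d(K-\lambda_\infty)}} .
$$

\begin{theorem}\label{th:D}
Assume \eqref{BFZ}. Then $\ccr\to\cR$ as $D\to+\infty$. Moreover, for every $c\in\R$,
\begin{equation}\label{limD}
\lim_{D\to+\infty}\lambda_1(c)=\min\Big\{\lR+\frac{c^2}{4d},\ \lambda_\infty\Big\},
\end{equation}
provided that $m$ has a limit at infinity or that $\lR+c^2/(4d)\le\lambda_\infty$.
\end{theorem}

The second conjecture of \cite{BDR2} is therefore true when $\lR\le\lambda_\infty$, and in particular when $\lR\le0$. It is false in general. Indeed $\lambda_\infty<\min\{\mu,K\}$, so it fails whenever $m$ has a limit and $\lR>\lambda_\infty$, for instance when $m\equiv-K$. Note also that Theorem~\ref{th:gain} with $D=d$ gives $\cR<c_N$ for a bounded niche with $c_N>0$. For such a niche, the road lowers the critical speed both when $D\le2d$ and when $D$ is large.

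\medskip
Section~\ref{sec:gpe} sets up the linear problem and proves Theorem~\ref{th:dich}. Section~\ref{sec:speed} proves Theorem~\ref{th:crit}, apart from optimality. Section~\ref{sec:road} contains the bounds of Theorem~\ref{th:gain}, a family of niches that gives all the optimality statements, and the proof of Theorem~\ref{th:D}.

\section{The generalized principal eigenvalue and the long-time behavior}\label{sec:gpe}

\subsection{Definition and properties of the eigenvalue}\label{sec:def}

We regard a pair $(u,v)$ as a single function $w=(w_\rr,w_\ff):=(\frac\mu\nu u,v)$ on the disjoint union $X$ of the road $\R$ and the closed field $\overline\O$. We set
$$
\int_Xw:=\frac\nu\mu\int_\R w_\rr+\int_\O w_\ff,\qquad[w]:=w_\rr-w_\ff|_{y=0},\qquad a:=(D,d).
$$
On the road, $y=0$, the gradient has only an $x$-component, and $m$ is set equal to $0$. We also write $\rho:=\sqrt{1+x^2+y^2}$. In these variables the eigenproblem is
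\begin{equation}\label{eig}
\begin{cases}
-Dw_\rr''-cw_\rr'+\mu[w]=\lambda w_\rr & \text{in }\R,\\
-d\Delta w_\ff-c\partial_xw_\ff-mw_\ff=\lambda w_\ff & \text{in }\O,\\
-d\partial_yw_\ff|_{y=0}=\nu[w] & \text{in }\R.
\end{cases}
\end{equation}
By definition, $\lambda_1(c)$ is the supremum of the $\lambda$ for which some non-negative, non-zero $w\in W^{2,p}_{loc}(X)$, $p>2$, satisfies \eqref{eig} with $\ge$ in place of $=$.

Let $X_R$ be the part of $X$ where $x^2+y^2<R^2$. Let $\HR$ be the space of functions of $H^1(X_R)$ that vanish where $x^2+y^2=R^2$, extended by zero.

\begin{prop}[{\cite[Theorems 2.1, 2.2]{BDR1}, \cite[Proposition 2.1]{BDR2}}]\label{spec}
Let $m$ be bounded and locally Lipschitz-continuous. For each $R>0$, there is a unique $\lambda=\lambda^R(c)$ for which \eqref{eig} has a solution in $X_R$ that is positive and belongs to $\HR\cap W^{2,p}(X_R)$. As $R\to+\infty$, $\lambda^R(c)$ decreases to $\lambda_1(c)$. For $\lambda=\lambda_1(c)$, system \eqref{eig} has a positive solution in $W^{2,p}_{loc}(X)$.
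\end{prop}

The weak form of \eqref{eig} is $Q_c(w,\zeta)=\lambda\int_Xw\zeta$, where
$$
Q_c(w,\zeta):=\int_X\big(a\nabla w\cdot\nabla\zeta-c\,\zeta\,\partial_xw-mw\zeta\big)+\nu\int_\R[w][\zeta].
$$
The drift is parallel to the road. Hence, if one of the two functions has compact support,
\begin{equation}\label{adj}
Q_c(w,\zeta)=Q_{-c}(\zeta,w).
\end{equation}
Applying this to the positive eigenfunctions in $X_R$ for $c$ and $-c$, we get $\lambda^R(c)=\lambda^R(-c)$. Thus $\lambda_1$ is even.

\subsection{The long-time behavior for an arbitrary niche}

We use the comparison principle for \eqref{mf}: bounded sub- and supersolutions that are ordered initially remain ordered \cite[Proposition 3.2]{BRR1}, \cite[Proposition 2.6]{BDR2}. Large constant functions on $X$ are supersolutions, so solutions are bounded. By parabolic estimates, they are uniformly continuous for $t\ge1$.

The following lemma replaces the uniqueness of stationary solutions, which is not available without \eqref{BFZ}.

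\begin{lemma}\label{above}
Let $V$ be a bounded positive stationary solution of \eqref{mf}, or let $V=0$ and $\lambda_1(c)\ge0$. Then every solution $W$ of \eqref{mf} satisfies $(W-V)^+\to0$ locally uniformly as $t\to+\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1. An adjoint supersolution.}\\
Let $g(\cdot,s):=f(\cdot,s)/s$, with $g(\cdot,0):=m$, and let $q:=g(\cdot,V_\ff)$. The function $q$ is bounded and locally Lipschitz-continuous. Write $Q_c^q$ for the form with $m$ replaced by $q$, so that $Q^q_c(V,\cdot)=0$. The generalized principal eigenvalue associated with $q$ and $c$ is non-negative. This follows from its definition if $V>0$, and it is assumed if $V=0$. By evenness, Proposition~\ref{spec} applied with $-c$, and \eqref{adj}, there is a positive $z\in C^1(X)$ such that
\begin{equation}\label{zsuper}
Q^q_c(\zeta,z)\ge0\quad\text{for all compactly supported Lipschitz }\zeta\ge0.
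\end{equation}

\medskip\noindent
\emph{Step 2. A dissipation estimate.}\\
For $A$ and $k$ large, $Ae^{kt-\rho}$ is a supersolution lying above $W$ at $t=0$. Hence $W$ tends to zero at spatial infinity, locally uniformly in $t$. For $\delta>0$, set
$$
Z:=W-V-\delta e^{t\|q\|_\infty},\qquad H:=\big(q-g(\cdot,W_\ff)\big)W_\ff .
$$
On bounded time intervals, $Z^+$ is supported in a fixed compact set. For $t>0$ and compactly supported Lipschitz $\zeta\ge0$, we have
$$
\int_X\zeta\,\partial_tZ+Q^q_c(Z,\zeta)\le-\int_\O H\zeta_\ff .
$$
Take $\zeta=z\min\{Z^+/\e,1\}$, discard the non-negative term containing $|\nabla Z|^2$, and let $\e\to0$. For the exchange term, observe that on $\{y=0\}$
$$
[Z][z\mathbf 1_{Z>0}]-[Z^+][z]=z_\rr\big(Z_\ff^+-Z_\ff\mathbf 1_{Z_\rr>0}\big)+z_\ff\big(Z_\rr^+-Z_\rr\mathbf 1_{Z_\ff>0}\big)\ge0 .
$$
We obtain
$$
\frac d{dt}\int_XZ^+z+Q^q_c(Z^+,z)\le-\int_{\{Z_\ff>0\}}Hz_\ff .
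$$
The second term is non-negative by \eqref{zsuper}. By \eqref{KPP}, $H>0$ on $\{W_\ff>V_\ff\}$. Integrating in time and letting $\delta\to0$, we find by monotone convergence that
\begin{equation}\label{diss}
\int_0^{+\infty}\!\!\int_{\{W_\ff>V_\ff\}}Hz_\ff\le\int_XW(0,\cdot)\,z<+\infty .
\end{equation}

\medskip\noindent
\emph{Step 3. Conclusion.}\\
Suppose that $W_\ff-V_\ff\ge3\e>0$ along a sequence of times tending to $+\infty$ and a bounded sequence of points. By uniform continuity, $W_\ff-V_\ff\ge2\e$ on space-time neighborhoods of a fixed size. On these neighborhoods,
$$
H\ge2\e\big(g(\cdot,V_\ff+\e)-g(\cdot,V_\ff+2\e)\big),
$$
and the right-hand side is a continuous positive function of $(x,y)$. This contradicts \eqref{diss}. Hence $(W_\ff-V_\ff)^+\to0$ locally uniformly in $\overline\O$.

On the road, the bounded function $U:=W_\rr-V_\rr$ solves
$$
\partial_tU-D\partial_{xx}U-c\partial_xU+\mu U=\mu(W_\ff-V_\ff)|_{y=0}.
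$$
Duhamel's formula and dominated convergence give $U^+\to0$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dich}]
Statement $(ii)$ is Lemma~\ref{above} with $V=0$.

For $(i)$, the lower bound is obtained as in the proof of \cite[Theorem 5.2]{BDR2}. Choose $R$ with $\lambda^R(c)<0$, and let $w$ be the corresponding eigenfunction. A non-zero solution $W$ is positive at time $1$, so $W(1,\cdot)\ge\e w$ for small $\e>0$. If $\e$ is small enough, $\e w$ is also a generalized stationary subsolution. The solution issued from it increases to a bounded positive stationary solution $V$, locally uniformly. Thus $(V-W)^+\to0$ locally uniformly, and Lemma~\ref{above} gives $W\to V$.

If $\tilde V$ is any bounded positive stationary solution, the same lemma gives $(W-\tilde V)^+\to0$, whence $V\le\tilde V$. So $V$ is minimal, and in particular it does not depend on $W$.
\end{proof}

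\section{Influence of the speed of the climate change}\label{sec:speed}

Throughout this section, $R>0$ is fixed and integrals without a domain are taken over $X_R$. Let $w$ and $z$ be the positive eigenfunctions in $X_R$ for $c$ and $-c$ respectively, normalized by $\int w^2=\int wz=1$. Define
$$
J:=w\nabla z-z\nabla w,
$$
and let $J_1$ be its $x$-component. We start with a standard perturbation formula.

\begin{lemma}\label{deriv}
The function $\lambda^R$ is differentiable, and $(\lambda^R)'(c)=\frac12\int J_1$.
\end{lemma}

\begin{proof}
We first check that $\lambda^R(c)$ is simple in $\HR$. For $k>\|m\|_\infty$, the form $Q_c+k\langle\cdot,\cdot\rangle$ is coercive on $\HR$. Its solution operator $T$ on $L^2(X_R)$ preserves order, as one sees by testing with the negative part. With $\kappa:=\lambda^R(c)+k>0$, we have $\kappa T^*z=z$. Suppose that $\kappa Tw_0=w_0$ and $\int w_0z=0$. Then $w_0^+\le\kappa Tw_0^+$, and integration against $z$ shows that equality holds. By the strong maximum principle and the coupling in \eqref{eig}, $w_0^+$ is either zero or positive throughout $X_R$. So $w_0$ has a constant sign, and therefore $w_0=0$.

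Now let $c_n\to c$, with positive eigenfunctions $w_n$ such that $\int w_n^2=1$. The numbers $\lambda^R(c_n)=Q_0(w_n,w_n)$ are bounded above by the Dirichlet principal eigenvalues of $-d\Delta-c_n\partial_x-m$ in a fixed disk of the field. Hence $(w_n)$ is bounded in $\HR$. Along a subsequence, it converges in $L^2$, and weakly in $\HR$, to some $\tilde w\ge0$ of norm $1$. By \eqref{adj},
$$
\big(\lambda^R(c_n)-\lambda^R(c)\big)\int w_nz=Q_{c_n}(w_n,z)-Q_c(w_n,z)=(c_n-c)\int w_n\partial_xz .
$$
Since $\int\tilde wz>0$, we get $\lambda^R(c_n)\to\lambda^R(c)$, and then $\tilde w=w$ by simplicity. The same identity now gives $(\lambda^R)'(c)=\int w\partial_xz=\frac12\int J_1$.
\end{proof}

\begin{prop}\label{key}
For $c>0$,
$$
\frac c{2\max\{d,D\}}\le(\lambda^R)'(c)\le\frac c{2\min\{d,D\}} .
$$
\end{prop}

\begin{proof}
\emph{Step 1. A conservation law.}\\
Let $\zeta\in H^1(X_R)\cap L^\infty$. Since the two eigenvalues are equal, $Q_{-c}(z,w\zeta)=Q_c(w,z\zeta)$. On $\{y=0\}$, set $A:=z_\rr w_\ff$ and $B:=w_\rr z_\ff$. Then
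$$
[z][w\zeta]-[w][z\zeta]=(A-B)[\zeta].
$$
The drift terms contribute $c\int\zeta\,\partial_x(wz)=-c\int wz\,\partial_x\zeta$. Therefore
\begin{equation}\label{flux}
\int aJ\cdot\nabla\zeta+\nu\int_{-R}^R(A-B)[\zeta]=c\int wz\,\partial_x\zeta .
\end{equation}

\medskip\noindent
\emph{Step 2. The test function $x$.}\\
For $\zeta=x$ we have $[\zeta]=0$, and \eqref{flux} becomes
\begin{equation}\label{mom}
\int aJ_1=c .
\end{equation}

\medskip\noindent
\emph{Step 3. The test function $\log(z/w)$.}\\
We claim that
\begin{equation}\label{ent}
I:=\int a\frac{|J|^2}{wz}\le cP,\qquad\text{where }P:=\int J_1 .
\end{equation}
Use \eqref{flux} with $\zeta_\e:=\log\frac{z+\e}{w+\e}$, for $0<\e\le1$. First,
$$
J\cdot\nabla\zeta_\e=\frac{w|\nabla z|^2}{z+\e}+\frac{z|\nabla w|^2}{w+\e}-\Big(\frac w{w+\e}+\frac z{z+\e}\Big)\nabla w\cdot\nabla z\ge-2|\nabla w||\nabla z|,
$$
and $J\cdot\nabla\zeta_\e\to|J|^2/(wz)$ pointwise as $\e\to0$.

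Next, $[\zeta_\e]=\log A_\e-\log B_\e$, with $A_\e:=(z_\rr+\e)(w_\ff+\e)$ and $B_\e:=(w_\rr+\e)(z_\ff+\e)$. We have $A\le A_\e\le C$ and $B\le B_\e\le C$ for a constant $C$. It follows that
$$
(A-B)[\zeta_\e]\ge A\log A+B\log B-(A+B)\log C,
$$
which is bounded below. The pointwise limit of $(A-B)[\zeta_\e]$ is $(A-B)\log(A/B)\ge0$.

Finally, $wz\,\partial_x\zeta_\e\to J_1$, and $|wz\,\partial_x\zeta_\e|\le w|\nabla z|+z|\nabla w|$. Fatou's lemma on the left of \eqref{flux} and dominated convergence on the right give \eqref{ent}.

\medskip\noindent
\emph{Step 4. Conclusion.}\\
By \eqref{mom}, the Cauchy--Schwarz inequality and \eqref{ent},
$$
c^2=\Big(\int aJ_1\Big)^2\le I\int awz\le cP\max\{d,D\}.
$$
Hence $P\ge c/\max\{d,D\}>0$. Similarly,
$$
P^2\le I\int\frac{wz}a\le\frac{cP}{\min\{d,D\}},
$$
so that $P\le c/\min\{d,D\}$. By Lemma~\ref{deriv}, $(\lambda^R)'(c)=P/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}, except for optimality]
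Proposition~\ref{key} gives \eqref{main} for $\lambda^R$, and we let $R\to+\infty$. Thus $\lambda_1$ is continuous, strictly increasing and unbounded on $[0,+\infty)$. Let $\ccr$ be its positive zero if $\lambda_1(0)<0$, and let $\ccr:=0$ otherwise. Then $\lambda_1(c)<0$ if and only if $|c|<\ccr$, and Theorem~\ref{th:dich} applies. When $\ccr>0$, taking $c_1=0$ and $c_2=\ccr$ in \eqref{main} gives \eqref{cbounds}. When $\ccr=0$, all terms in \eqref{cbounds} vanish.
\end{proof}

\begin{req}\label{rem:reg}
By its definition, $\lambda_1$ is $1$-Lipschitz with respect to $m$ in the uniform norm. So \eqref{main} extends by approximation to every bounded, uniformly continuous $m$. This covers all the nonlinearities allowed in \cite{BDR2}.
\end{req}

\section{Influence of the road on the critical speed}\label{sec:road}

\subsection{Comparison with the model without the road}

\begin{proof}[Proof of the inequalities in Theorem \ref{th:gain}]
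\emph{Step 1. The lower bound.}\\
If $w$ is a positive solution of \eqref{eig} with $\lambda=\lambda_1(c)$, then $e^{cx/(2d)}w_\ff$ satisfies \eqref{Robin} with $\lambda=\lambda_1(c)-c^2/(4d)$. Hence
\begin{equation}\label{upRob}
\lambda_1(c)\le\lR+\frac{c^2}{4d},
\end{equation}
which gives $\ccr\ge\cR$.

\medskip\noindent
\emph{Step 2. The upper bound.}\\
Let $r:=[-\lambda_N]^+$ and $c:=\Gamma c_N$. Take $\alpha:=\sqrt{r/d}$ if $D\le2d$, and $\alpha:=\sqrt{r/(D-d)}$ if $D>2d$. In both cases,
$$
c\alpha-d\alpha^2=r,\qquad c\alpha-D\alpha^2\ge0 .
$$
The Rayleigh formula for $\lambda_N$ \cite[Proposition 2.4]{BDR2} shows that
$$
F(\psi):=\int_\O\big(d|\nabla\psi|^2+(r-m)\psi^2\big)\ge0\qquad\text{for all }\psi\in H^1(\O).
$$
Let $w$ be the eigenfunction in $X_R$, normalized so that $\eta^R:=e^{\alpha x}w$ has norm $1$ in $L^2(X)$. Testing with $e^{2\alpha x}w$ gives
\begin{equation}\label{energy}
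\begin{aligned}
\lambda^R(c)&=Q_0(\eta^R,\eta^R)+\int_X(c\alpha-a\alpha^2)(\eta^R)^2\\
&\ge F(\eta^R_\ff)+\frac{\nu D}\mu\int_\R|\partial_x\eta^R_\rr|^2+\nu\int_\R[\eta^R]^2 .
\end{aligned}
\end{equation}
Thus $\lambda_1(c)\ge0$, that is, $\ccr\le\Gamma c_N$.

\medskip\noindent
\emph{Step 3. The strict inequality.}\\
Assume \eqref{BFZ} and $r>0$, and suppose that $\lambda_1(c)=0$. Then the three terms on the last line of \eqref{energy} tend to $0$ as $R\to+\infty$. Along a sequence, $\eta^R$ converges to some $\eta$, weakly in $H^1(X)$ and strongly in $L^2_{loc}(X)$.

The function $\eta_\rr$ is constant and square integrable, hence zero. Since $[\eta]=0$, the trace of $\eta_\ff$ vanishes. The non-negative form $F$ is weakly lower semicontinuous, so $F(|\eta_\ff|)=F(\eta_\ff)=0$. Being a minimizer of $F$, the function $|\eta_\ff|$ solves $d\Delta\psi+(m-r)\psi=0$ with the Neumann condition. As it also vanishes on $\{y=0\}$, Hopf's lemma gives $\eta_\ff=0$.

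Now $r-m\ge r$ outside a compact set, so $F(\eta_\ff^R)\to0$ forces $\eta^R_\ff\to0$ in $H^1(\O)$. Since $[\eta^R]\to0$ in $L^2(\R)$, we also get $\eta^R_\rr\to0$ in $L^2(\R)$. This contradicts the normalization. Therefore $\lambda_1(c)>0$ and $\ccr<\Gamma c_N$.
\end{proof}

\subsection{Optimality of the constants}\label{sec:opt}

The next lemma says that, in a long niche, the population responds to the drift through an average of the two diffusivities.

\begin{lemma}\label{long}
Let $\omega>0$ and $m_0\in L^\infty(0,+\infty)$. Let $\psi$ be a non-increasing, compactly supported Lipschitz function on $[0,+\infty)$ with $\psi(0)=1$. Set
$$
M:=\frac\nu\mu\omega^2+\int_0^\infty\psi^2,\qquad
\bar a:=\frac1M\Big(D\frac\nu\mu\omega^2+d\int_0^\infty\psi^2\Big),
$$
$$
E:=\frac1M\Big(\nu(\omega-1)^2+\int_0^\infty\big(d\psi'^2-m_0\psi^2\big)\Big).
$$
If $m(x,y)\ge m_0(y)$ for $|x-x_0|<L$, then
$$
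\lambda_1(c)\le E+\frac{c^2}{4\bar a}+\frac{C(1+c^2)}{L^2},
$$
where $C$ does not depend on $m$, $c$, $x_0$ or $L$.
\end{lemma}

\begin{proof}
Choose a Lipschitz function $\chi(x)$ supported in $|x-x_0|\le L$, with $\|\chi\|_2=1$ and $\|\chi'\|_2\le2/L$. Let $\eta:=(\omega\chi,\chi\psi)$. Then
$$
\int_X\eta^2=M,\qquad\int_Xa\eta^2=M\bar a,\qquad Q_0(\eta,\eta)\le M\big(E+4\bar a/L^2\big).
$$
Let $w$ be a positive solution of \eqref{eig} with $\lambda=\lambda_1(c)$, and set
$$
\ell:=\log w,\qquad\xi=(\xi_1,\xi_2):=\eta\nabla\ell-\nabla\eta,\qquad\sigma:=[\ell]-\log\omega .
$$
We have $\nabla w\cdot\nabla(\eta^2/w)=|\nabla\eta|^2-|\xi|^2$ and
$$
[w][\eta^2/w]=[\eta]^2-2\omega\chi^2(\cosh\sigma-1)\le[\eta]^2-\omega\chi^2\sigma^2 .
$$
Moreover, $\eta\,\partial_x\eta$ has zero integral on the road and in the field. Testing with $\eta^2/w$ therefore gives
\begin{equation}\label{picone}
M\lambda_1(c)\le Q_0(\eta,\eta)-\int_Xa|\xi|^2-\nu\omega\int_\R\chi^2\sigma^2-c\int_X\eta\xi_1 .
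\end{equation}
In the last term we write $1=a/\bar a+b$, where $b:=1-a/\bar a$. Completing the square,
$$
-\int_Xa\xi_1^2-\frac c{\bar a}\int_Xa\eta\xi_1\le\frac{c^2}{4\bar a^2}\int_Xa\eta^2=\frac{Mc^2}{4\bar a}.
$$
It remains to estimate $\int_Xb\eta\xi_1=\int_Xb\eta^2\partial_x\ell$. Since $b_\rr\frac\nu\mu\omega^2+b_\ff\int_0^\infty\psi^2=0$, an integration by parts in $x$ gives
$$
\int_Xb\eta\xi_1=-2b_\ff\int_\R\chi\chi'\int_0^\infty\psi^2(\ell_\ff-\ell_\rr)\,dy\,dx .
$$
Let $[0,y_0]$ be the support of $\psi$, and let $G(y):=\int_y^\infty\psi^2$, so that $G\le y_0\psi^2$. The inner integral equals $\int_0^{y_0}G\,\partial_y\ell_\ff\,dy-G(0)(\sigma+\log\omega)$. For $y<y_0$, we have $\chi\partial_y\ell_\ff=(\xi_2+\chi\psi')/\psi$. Constant multiples of $\chi\chi'$ have zero integral, hence
$$
\int_Xb\eta\xi_1=-2b_\ff\int_\R\chi'\Big(\int_0^{y_0}\frac G\psi\,\xi_2\,dy-G(0)\chi\sigma\Big)dx .
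$$
Since $G/\psi$ is bounded, Young's inequality yields
$$
\Big|c\int_Xb\eta\xi_1\Big|\le d\int_\O\xi_2^2+\nu\omega\int_\R\chi^2\sigma^2+Cc^2\|\chi'\|_2^2 .
$$
Inserting these bounds in \eqref{picone} proves the lemma.
\end{proof}

\begin{proof}[Proof of the optimality statements in Theorems \ref{th:crit} and \ref{th:gain}]
\emph{Step 1. The niches.}\\
Fix $\theta\in(0,1)$. Define $h>0$ by $\theta=h/(h+\nu/\mu)$, and set $a_\theta:=\theta d+(1-\theta)D$. For $0<r<d/h^2$ and $L>0$, let
$$
\Psi(y):=\frac1{\cosh(y/h)},\qquad m_0:=r+\frac d{h^2}(2\Psi^2-1),
$$
$$
m(x,y):=m_0(y)-\frac{2d}{h^2}\min\{1,[|x|-L]^+\},\qquad f:=mv-v^2 .
$$
Hypotheses \eqref{KPP} and \eqref{BFZ} hold. We have $d\Psi''+m_0\Psi=r\Psi$, $\Psi'(0)=0$ and $\int_0^\infty\Psi^2=h$. Since $m\le m_0$, it follows that $\lambda_N\ge-r$, so $c_N\le2\sqrt{dr}$.

Apply Lemma~\ref{long} with $\omega=1$ and $\psi=[\Psi-\delta]^+/(1-\delta)$. Letting $L\to+\infty$ and then $\delta\to0$, we get
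\begin{equation}\label{up}
\limsup_{L\to+\infty}\lambda_1(c)\le-\theta r+\frac{c^2}{4a_\theta},\qquad\text{hence}\qquad\liminf_{L\to+\infty}\ccr\ge2\sqrt{\theta a_\theta r}.
\end{equation}

\medskip\noindent
\emph{Step 2. The constant $\Gamma$.}\\
For large $L$, we have $c_N\ge\ccr/\Gamma>0$. By Step 1, $\liminf_{L\to+\infty}\ccr/c_N\ge\sqrt{\theta a_\theta/d}$. If $D\le2d$, this quantity tends to $1$ as $\theta\to1$. If $D>2d$, it equals $\Gamma$ for $\theta=D/(2(D-d))$. This completes the proof of Theorem~\ref{th:gain}.

\medskip\noindent
\emph{Step 3. The constants in Theorem \ref{th:crit}.}\\
We need a lower bound matching \eqref{up}. For $r+c^2$ small, set
$$
\alpha:=\frac c{2a_\theta},\quad\tau:=(1-\theta)\big(r+(d-D)\alpha^2\big),\quad\kappa:=\sqrt{1-\frac{h^2\tau}d},\quad\omega:=\kappa-\frac{h\tau}\nu .
$$
The positive function $\varphi(y):=e^{-\kappa y/h}(\kappa+\tanh(y/h))$ satisfies
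$$
d\varphi''+m_0\varphi=(r-\tau)\varphi,\qquad\varphi(0)=\kappa,\qquad-d\varphi'(0)=\nu(\omega-\kappa).
$$
Using $e^{-\alpha x}(\omega,\varphi)$ in the definition of $\lambda_1$, together with $m\le m_0$, we find
$$
\lambda_1(c)\ge c\alpha-\max\Big\{d\alpha^2+r-\tau,\ D\alpha^2+\frac{\mu h\tau}{\nu\omega}\Big\}.
$$
The first entry of the maximum is $\theta r+a_\theta\alpha^2$. Since $\mu h/\nu=\theta/(1-\theta)$ and $\omega=1+O(\tau)$, the second entry differs from it by $O(\tau^2)$. Hence, with $C$ independent of $L$, $r$ and $c$,
\begin{equation}\label{down}
\lambda_1(c)\ge-\theta r+\frac{c^2}{4a_\theta}-C(r+c^2)^2 .
\end{equation}
Let $L\to+\infty$ and then $r\to0$. By \eqref{up} and \eqref{down}, $\lambda_1(0)/r\to-\theta$ and $\ccr^2/r\to4\theta a_\theta$. Therefore
$$
\frac{\lambda_1(\ccr)-\lambda_1(0)}{\ccr^2}\longrightarrow\frac1{4a_\theta}.
$$
As $a_\theta$ can be arbitrarily close to $d$ or to $D$, none of the constants in \eqref{main} and \eqref{cbounds} can be improved.
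\end{proof}

\subsection{Influence of a large diffusion on the road}

Set $\beta:=\sqrt{(K-\lambda_\infty)/d}$ and $\omega:=1+d\beta/\nu$. The equation defining $\lambda_\infty$ says that $(\omega,e^{-\beta y})$ solves \eqref{eig} with $m\equiv-K$ and $\lambda=\lambda_\infty$. We build a supersolution from this profile.

\begin{prop}\label{lowD}
Assume \eqref{BFZ}. For every $c\in\R$,
$$
\liminf_{D\to+\infty}\lambda_1(c)\ge\min\Big\{\lR+\frac{c^2}{4d},\ \lambda_\infty\Big\}.
$$
\end{prop}

\begin{proof}
Fix $\lambda<\lambda'$, both smaller than the right-hand side. Let $\mathcal A:=-d\Delta-c\partial_x-m$.

\medskip\noindent
\emph{Step 1. A decaying supersolution of the Robin problem.}\\
There is a positive $\Phi_0\in W^{2,p}_{loc}(\overline\O)$ such that
\begin{equation}\label{Phi}
\mathcal A\Phi_0\ge\lambda'\Phi_0\ \text{ in }\O,\qquad-d\partial_y\Phi_0+\nu\Phi_0\ge0\ \text{ on }\{y=0\}.
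\end{equation}
Since $\lambda'<K$, for small $k>0$ the function $\Phi_1:=Ae^{-k\rho}$ satisfies the same inequalities outside a compact set. Choose $A$ so that $\Phi_1\ge2\Phi_0$ on this set.

Let $\vartheta$ be smooth, concave and non-decreasing on $[0,+\infty)$, with $\vartheta(s)=s$ near $0$ and $\vartheta(s)=1$ for $s\ge2$. The function $\Theta(s_0,s_1):=s_0\vartheta(s_1/s_0)$ is concave, homogeneous of degree one, and non-decreasing in each variable. It does not depend on $s_1$ where $s_1\ge2s_0$. By the chain rule, $\Phi:=\Theta(\Phi_0,\Phi_1)$ satisfies \eqref{Phi} everywhere. Moreover $0<\Phi\le\Phi_1$, so $\Phi(\cdot,0)$ is integrable. The function $\Phi$ does not depend on $D$.

\medskip\noindent
\emph{Step 2. The component on the road.}\\
Let $\gamma:=\lambda_\infty-\lambda>0$, and let $U$ be the bounded solution of
$$
-DU''-cU'+\gamma U=\frac\mu\omega\Phi(\cdot,0).
$$
It is the convolution of the right-hand side with the kernel
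$$
\frac1{\sqrt{c^2+4D\gamma}}\exp\Big(-\frac{cx+\sqrt{c^2+4D\gamma}\,|x|}{2D}\Big).
$$
Hence, for $D\ge1$ and with $C$ independent of $D$,
$$
0<U\le\frac C{\sqrt D},\qquad|U'|\le\frac{CU}{\sqrt D},\qquad U''\le\frac{\gamma U-cU'}D\le\frac{CU}D .
$$

\medskip\noindent
\emph{Step 3. Conclusion.}\\
Let $w:=(\omega U,\ Ue^{-\beta y}+\Phi)$. It satisfies the first line of \eqref{eig}. It satisfies the third line with $\ge$, by \eqref{Phi} and the choice of $\omega$. In the field,
$$
(\mathcal A-\lambda)w_\ff\ge Ue^{-\beta y}\Big(\gamma-(m+K)-\frac C{\sqrt D}\Big)+(\lambda'-\lambda)\Phi .
$$
Outside a fixed compact set, $m+K\le\gamma/2$, so both terms are non-negative for large $D$. On this compact set, the first term is $O(D^{-1/2})$, while the second is bounded below by a positive constant. Hence $\lambda_1(c)\ge\lambda$ for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
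Let $c>\cR$. Then $\lR+c^2/(4d)>0$, so Proposition~\ref{lowD} gives $\lambda_1(c)>0$ for large $D$. By Theorem~\ref{th:crit}, this means that $\ccr<c$. Since $\ccr\ge\cR$, we get $\ccr\to\cR$.

If $\lR+c^2/(4d)\le\lambda_\infty$, then \eqref{limD} follows from Proposition~\ref{lowD} and \eqref{upRob}. Suppose now that $m\to-K$ at infinity. It remains to show that $\limsup_{D\to+\infty}\lambda_1(c)\le\lambda_\infty$.

We apply Lemma~\ref{long} with $\omega$ as above, $m_0=-K-\delta$ and $\psi=[e^{-\beta y}-\delta]^+/(1-\delta)$. For every $L$, its hypothesis holds if $x_0$ is large. Letting $L\to+\infty$ gives $\lambda_1(c)\le E+c^2/(4\bar a)$. Here $E$ does not depend on $D$, and $\bar a\to+\infty$ as $D\to+\infty$. Finally, $E\to\lambda_\infty$ as $\delta\to0$, because $(\omega,e^{-\beta y})$ solves \eqref{eig} with $m\equiv-K$ and $\lambda=\lambda_\infty$.
\end{proof}

\section{Conclusion}

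In the road-field model with a moving niche, one speed separates persistence from extinction, for all diffusivities and for bounded and unbounded niches alike. This speed lies between $\cR$ and $\Gamma c_N$, and neither bound can be improved. The road can help only if $D>2d$. For a given bounded niche with $c_N>0$, it is harmful again once $D$ is large enough.

Two points are not addressed here. For unbounded niches, we identify the state reached from compactly supported data, but we do not classify the other stationary solutions. For bounded niches, we do not determine the limit of $\lambda_1(c)$ as $D\to+\infty$ when $m$ has no limit at infinity and $\lR+c^2/(4d)>\lambda_\infty$. In that case extinction occurs for all large $D$, by Proposition~\ref{lowD}.

\begin{thebibliography}{99}

\bibitem{A}
E.~Affili. A Fisher-KPP model with a fast diffusion line in periodic media. arXiv:2009.14760.

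\bibitem{BDNZ}
H.~Berestycki, O.~Diekmann, C.~J. Nagelkerke and P.~A. Zegeling. Can a species keep pace with a shifting climate? {\em Bull. Math. Biol.}, 71:399--429, 2009.

\bibitem{BDR1}
H.~Berestycki, R.~Ducasse and L.~Rossi. Generalized principal eigenvalues for heterogeneous road-field systems. {\em Commun. Contemp. Math.}, 22, 2020. arXiv:1810.13180.

\bibitem{BDR2}
H.~Berestycki, R.~Ducasse and L.~Rossi. Influence of a road on a population in an ecological niche facing climate change. {\em J. Math. Biol.}, 81:1059--1097, 2020. arXiv:1903.02221.

\bibitem{BHN}
H.~Berestycki, F.~Hamel and N.~Nadirashvili. Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. {\em Comm. Math. Phys.}, 253:451--480, 2005.

\bibitem{BRR1}
H.~Berestycki, J.-M. Roquejoffre and L.~Rossi. The influence of a line with fast diffusion on Fisher-KPP propagation. {\em J. Math. Biol.}, 66:743--766, 2013.

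\bibitem{BR}
H.~Berestycki and L.~Rossi. Reaction-diffusion equations for population dynamics with forced speed. I. The case of the whole space. {\em Discrete Contin. Dyn. Syst.}, 21:41--67, 2008.

\bibitem{EK}
J.~Engl\"ander and A.~E. Kyprianou. Local extinction versus local exponential growth for spatial branching processes. {\em Ann. Probab.}, 32:78--99, 2004.

\bibitem{Liu}
S.~Liu. On principal eigenvalues of linear time-periodic parabolic systems: symmetric mutation case. arXiv:2501.08630.

\bibitem{LL}
S.~Liu and Y.~Lou. Monotonicity of principal eigenvalue for elliptic operators with incompressible flow: a functional approach. arXiv:1709.05606.

\bibitem{P}
R.~G. Pinsky. Transience, recurrence and local extinction properties of the support for supercritical finite measure-valued diffusions. {\em Ann. Probab.}, 24:237--267, 1996.

\bibitem{PL}
A.~B. Potapov and M.~A. Lewis. Climate and competition: the effect of moving range boundaries on habitat invasibility. {\em Bull. Math. Biol.}, 66:975--1008, 2004.

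\bibitem{RTV}
L.~Rossi, A.~Tellini and E.~Valdinoci. The effect on Fisher-KPP propagation in a cylinder with fast diffusion on the boundary. {\em SIAM J. Math. Anal.}, 49:4595--4624, 2017.

\bibitem{RT}
L.~Rossi and O.~Tough. Sharp dimension threshold for unique FKPP steady states and BBM recurrence. arXiv:2610.17121.

\end{thebibliography}
\end{document}
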